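\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\title{The Yoneda embedding is natural for every cocontinuous functoriality of presheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\Cat}{\mathbf{Cat}_\infty}
\newcommand{\CAT}{\widehat{\mathbf{Cat}}_\infty}
\newcommand{\Pos}{\mathbf{Pos}}
\newcommand{\PrL}{\mathbf{Pr}^L}
\newcommand{\PrR}{\mathbf{Pr}^R}
\newcommand{\Psh}{\mathbf{Psh}}
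\newcommand{\Ss}{\mathbf S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fb}{\overline F}
\newcommand{\vb}{\overline v}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sv}{Sv}
\DeclareMathOperator{\Cyl}{Cyl}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a functor from small $\infty$-categories to presentable $\infty$-categories and left adjoints, and suppose only that each $F(C)$ is abstractly equivalent to the $\infty$-category of presheaves on $C$. We prove that $F$ receives a unique natural Yoneda embedding, so that it is the free cocompletion functor. The same holds if $F$ is only defined on homotopy categories. We deduce that the identity is the only endofunctor of $\Cat$ fixing every object up to equivalence, and that the homotopy category of $\Cat$ has exactly two autoequivalences.
\end{abstract}

\section*{Introduction}

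The $\infty$-category $\Psh(C)$ of presheaves of spaces can be made functorial in $C$ in more than one way, and asking whether the Yoneda embedding is natural only makes sense once one of them has been chosen. The universal property of $\Psh(C)$ produces a functor $\mathcal P$, the free cocompletion, for which naturality is automatic. Passing to the left adjoints of the restriction functors produces another one. Naturality for this second functor is a theorem of Haugseng, Hebestreit, Linskens and Nuiten \cite[Theorem 8.1]{HHLN}. Ramzi \cite[Theorem 2.4]{Ramzi} deduced it from a rigidity property of $\Cat$: an endofunctor which is naturally isomorphic to the identity on the homotopy category is equivalent to the identity.

This has since been refined. Ben-Moshe \cite{BM2} made the Yoneda embedding $(\infty,2)$-natural for the free cocompletion. Lenz \cite{Lenz} did so for every $(\infty,2)$-categorical enhancement of the presheaf functor, and also sharpened Ramzi's uniqueness statement. There are enriched versions too, due to Ben-Moshe \cite{BM1} and Heine \cite{Heine}, but we stay in the unenriched setting. In all of these results, the effect of the functor on arrows is known from the start, and the problem is to supply higher coherences.

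The purpose of this note is to show that one does not need to know the effect on arrows either. Theorem \ref{thm:main} says the following.
\begin{quote}
\emph{Let $F:\Cat\to\PrL$ be any functor such that, for each $C$, there exists an equivalence $F(C)\simeq\Psh(C)$. Then these equivalences can be chosen so that the Yoneda embeddings form a natural transformation $C\to F(C)$, and this transformation is unique up to a contractible space of choices.}
\end{quote}
No compatibility between the given equivalences is assumed. Nor is $F$ assumed to be accessible, or to preserve any limits or colimits. Moreover, $F$ need not be coherent: a functor between homotopy categories with these values is isomorphic to the one induced by $\mathcal P$ (Theorem \ref{thm:ho}).

The unenriched naturality and uniqueness theorems above follow as special cases (Remark \ref{rmk:recover} and Corollary \ref{cor:two}). We can also remove the naturality hypothesis from Ramzi's rigidity theorem (Corollary \ref{cor:rigid}), and we show that To\"en's classification of the autoequivalences of $\Cat$ \cite{Toen} remains true for its homotopy category (Corollary \ref{cor:aut}). The main theorem fails if one drops the condition that arrows go to left adjoints, and it fails if one prescribes the values of $F$ only on a small set of objects (Warnings \ref{warn:right} and \ref{warn:set}). The question of which functors are determined by their values on objects was studied for endofunctors of sets by Cancila, Honsell and Lenisa \cite{CHL}.

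There are two difficulties. The first is that $F(f)$ is a priori an arbitrary profunctor, with no reason to preserve representables. We deal with this by two counting arguments, one finite and one infinite, which produce a natural candidate for the Yoneda embedding into a quotient of $F$. The second is that a map between abstractly equivalent $\infty$-categories need not be an equivalence. For this, we prove that every small $\infty$-category is a retract of one that has no nontrivial self-embedding, in a strong sense. As in \cite{Ramzi}, we rely on the theorem of Barwick and Kan presenting $\infty$-categories as localizations of posets. The other external input is the existence of rigid binary relations, due to Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH}.

\section*{Conventions}

Our reference for $\infty$-categories is \cite{HTT}. Spaces, small $\infty$-categories and large $\infty$-categories form $\Ss$, $\Cat$ and $\CAT$ respectively, and $\iota:\Cat\to\CAT$ is the inclusion. Presentable $\infty$-categories form $\PrL$ with left adjoints as morphisms, and $\PrR$ with right adjoints; the forgetful functors to $\CAT$ are left implicit. We write $\mathcal P:\Cat\to\PrL$ for the free cocompletion functor \cite[Corollary 5.3.6.10]{HTT}, and $ho(-)$ for homotopy categories.

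Posets span a full subcategory $\Pos$ of both $\Cat$ and $ho(\Cat)$, which contains the simplex category $\Delta$. A functor into a poset is determined by its effect on objects. For objects $x,y$ of any $\infty$-category $C$, we write $x\le y$ if $\map(x,y)$ is nonempty. The set of equivalence classes of objects of $C$ is $|C|$, and the cardinality of a set $X$ is $\#X$.

\section{Preliminaries on presheaves}

We begin by naming the functors under study.

\begin{defn}
A functor $F:\Cat\to\PrL$, or $F:ho(\Cat)\to ho(\PrL)$, is \emph{presheaf-like} if for every $C$ there exists an equivalence $F(C)\simeq\Psh(C)$. A natural transformation $\iota\to F$ is \emph{normalized} if its component $[0]\to F([0])\simeq\Ss$ picks out a terminal object.
\end{defn}

A functor $C\to F(C)$ is a \emph{free cocompletion} if its colimit-preserving extension $\Psh(C)\to F(C)$ is an equivalence. In other words, it is the Yoneda embedding for a suitable identification of $F(C)$ with $\Psh(C)$.

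\begin{defn}
A \emph{sieve} of a small $\infty$-category $A$ is a full subcategory $U$ such that $a\le b$ and $b\in U$ imply $a\in U$. Sieves form a lattice $\Sv(A)$ under inclusion. The \emph{support} $\supp(X)$ of $X\in\Psh(A)$ is the sieve of those $a$ for which $X(a)\neq\emptyset$.
\end{defn}

We identify objects of $A$ with the presheaves they represent. In the canonical expression of $X$ as a colimit of representables, the objects that occur are those of $\supp(X)$. A colimit of spaces is empty if and only if all its terms are. Hence, for a colimit-preserving functor $T:\Psh(A)\to\Psh(B)$,
\begin{equation}\label{eq:supp}
\supp(TX)=\bigcup_{a\in\supp(X)}\supp(Ta).
\end{equation}
As every sieve is a support, $\supp(X)\mapsto\supp(TX)$ is a well-defined map $\Sv(A)\to\Sv(B)$. It preserves unions and is functorial in $T$.

An object $a$ of a presentable $\infty$-category is \emph{atomic} if $\map(a,-)$ preserves small colimits. The atomic objects of $\Psh(A)$ are the retracts of representables \cite[Proposition 5.1.6.8]{HTT}. They form the idempotent completion $A^\natural$ of $A$, and restriction $\Psh(A^\natural)\to\Psh(A)$ is an equivalence \cite[Section 5.1.4]{HTT}. We will recognize atomic objects as follows.

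\begin{lm}\label{lm:atomic}
Let $i:E\to E'$ and $r:E'\to E$ be morphisms of $\PrL$ with $ri\simeq\id$. Let $a\in E$, and suppose that there is a morphism $u:b\to i(a)$ such that $b$ is atomic and $r(u)$ is an equivalence. Then $a$ is atomic.
\end{lm}
\begin{proof}
The composite
\[\map(a,-)\xrightarrow{i}\map(ia,i-)\xrightarrow{u^*}\map(b,i-)\xrightarrow{r}\map(rb,ri-)\]
is given by applying $ri$ and precomposing with $r(u)$, so it is an equivalence. Thus $\map(a,-)$ is a retract of $\map(b,i-)$, which preserves colimits.
\end{proof}

Finally, the \emph{cylinder} of a functor $L:P\to D$ is the pushout
\[\Cyl(L)=(P\times[1])\amalg_{P\times\{1\}}D.\]
It is the total $\infty$-category of the coCartesian fibration over $[1]$ classified by $L$ \cite[Section 3.2.2]{HTT}. It thus consists of a sieve $P$ and a complementary full subcategory $D$, with $\map(p,d)\simeq\map_D(Lp,d)$. The inclusion of $D$ has a left adjoint retraction, which restricts to $L$ on $P$. If $P$ is a poset, its objects have no proper retracts, so that
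\begin{equation}\label{eq:cyl}
\Cyl(P\to D)^\natural\simeq\Cyl(P\to D^\natural).
\end{equation}

\section{The proof}

\subsection{Localizations of posets, and rigid $\infty$-categories}

This subsection contains one tool for constructing natural transformations, and one for showing that they are invertible. The first rests on a theorem of Barwick and Kan \cite{BK}, in the following refined form.

\begin{thm}[{\cite[Tag 02MD]{Kerodon}}]\label{thm:poset}
For every simplicial set $S$, there is a poset $Q$ and a map $Q\to S$ which is universally localizing, i.e.\ all of whose base changes are localizations.
\end{thm}

Precomposition with a localization is fully faithful on functor $\infty$-categories. In particular, localizations are epimorphisms in $ho(\CAT)$. The uniqueness half of the next lemma is the argument used in \cite[Theorem 2.2]{Ramzi}.

\begin{lm}\label{lm:extend}
Let $G:ho(\Cat)\to ho(\CAT)$ be a functor. Every natural transformation $\eta:\iota|_{\Pos}\to G|_{\Pos}$ extends uniquely to a natural transformation $\iota\to G$.
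\end{lm}
\begin{proof}
All equalities below are in $ho(\CAT)$. Represent $C$ by a quasi-category, and choose $L:Q\to C$ as in Theorem \ref{thm:poset}. If $w:[1]\to Q$ is an arrow inverted by $L$, then $Lw=xc$ for $c:[1]\to[0]$ and some $x:[0]\to C$. Therefore
\[G(L)\eta_Qw=G(x)G(c)\eta_{[1]}=G(x)\eta_{[0]}c,\]
and $G(L)\eta_Q$ inverts $w$. So there is a unique $\eta'_C:C\to G(C)$ with $\eta'_CL=G(L)\eta_Q$. Any extension of $\eta$ must have this component at $C$.

We claim that $\eta'_Cg=G(g)\eta_P$ for every functor $g:P\to C$ from a poset. Apply Theorem \ref{thm:poset} to the simplicial set $P\times_CQ$. This gives a poset $P'$ with maps $l:P'\to P$ and $g':P'\to Q$ such that $gl=Lg'$ and $l$ is a composite of two localizations. Then
\[\eta'_Cgl=G(L)\eta_Qg'=G(Lg')\eta_{P'}=G(g)G(l)\eta_{P'}=G(g)\eta_Pl,\]
and we may cancel $l$. Taking $g=\id$ shows that $\eta'$ extends $\eta$. For $f:C\to D$, the claim applied to $fL$ gives $\eta'_DfL=G(fL)\eta_Q=G(f)\eta'_CL$, and cancelling $L$ proves naturality.
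\end{proof}

\begin{defn}
A functor $e$ is \emph{order-reflecting} if $e(x)\le e(y)$ implies $x\le y$. A small $\infty$-category $M$ is \emph{rigid} if every order-reflecting functor $M\to M^\natural$ is equivalent to the inclusion.
\end{defn}

Note that an order-reflecting functor need be neither full nor faithful. Our second tool is the following, which is proved in Appendix \ref{app}.

\begin{thm}\label{thm:retract}
Every small $\infty$-category is a retract in $\Cat$ of a rigid one.
\end{thm}

\subsection{Finite posets}

In this subsection and the next, we fix a presheaf-like functor $F:ho(\Cat)\to ho(\PrL)$.

Let $\widetilde C\subset F(C)$ be the full subcategory of atomic objects. We have $F(C)\simeq\Psh(\widetilde C)$ canonically, and $\widetilde C\simeq C^\natural$ non-canonically. By \eqref{eq:supp}, $\sigma(C)=\Sv(\widetilde C)$ is a functor of $C$, and each $\sigma(f)$ preserves unions. We identify $F([0])$ with $\Ss$, and write $\epsilon_C:F(C)\to\Ss$ for the image of $C\to[0]$. For an object $x:[0]\to C$, put
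\[v_x=F(x)(*)\in F(C),\qquad s_x=\supp(v_x)\in\sigma(C).\]
Then $F(f)(v_x)\simeq v_{f(x)}$ and $\sigma(f)(s_x)=s_{f(x)}$. In particular $\epsilon_C(v_x)\simeq *$, so $s_x$ is nonempty.

\begin{lm}\label{lm:finite}
In $\sigma([1])$ we have $s_0\subsetneq s_1$. For every finite poset $P$, the map $U\mapsto s_U=\bigcup_{p\in U}s_p$ is an isomorphism of lattices $\Sv(P)\to\sigma(P)$.
\end{lm}
\begin{proof}
Posets are idempotent complete, so $\sigma(P)$ is abstractly isomorphic to $\Sv(P)$. In particular $\sigma([n])$ is a chain with $n+2$ elements.

Suppose that $s_0=s_1$, and let $t$ be the other nonempty element of $\sigma([1])$. For a constant map $c:[1]\to[1]$, the image of $\sigma(c)$ lies in $\{\emptyset,s_0\}$, so $\sigma(c)(t)\neq t$. An injection $a:[1]\to[3]$ is determined by the set $\{k\mid a(0)<k\le a(1)\}$. Hence, for two distinct injections $a,b$, there is $\rho:[3]\to[1]$ such that one of $\rho a,\rho b$ is the identity and the other is constant. It follows that $\sigma(a)(t)\ne\sigma(b)(t)$. There are six injections, but $\sigma([3])$ has five elements, a contradiction.

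So either $s_0\subsetneq s_1$ or $s_1\subsetneq s_0$. In the first case put $m=0$ and $P'=P$, and in the second put $m=1$ and $P'=P\op$. For $U\in\Sv(P')$, there is a functor $\chi:P\to[1]$ with $\chi^{-1}(m)=U$. If $s_p\subset s_U$, applying $\sigma(\chi)$ gives $s_{\chi(p)}\subset s_m$, so that $p\in U$. Thus $U\mapsto s_U$ is an order embedding $\Sv(P')\to\sigma(P)$. Taking complements shows that $P$ and $P\op$ have the same finite number of sieves, so this embedding is an isomorphism.

It remains to exclude the second case. Let $\Lambda$ be the poset with two incomparable elements $p_1,p_2$ and a greatest element. Then $\Lambda$ has two minimal nonempty sieves and $\Lambda\op$ has only one. So $\Sv(\Lambda\op)$ is not isomorphic to $\sigma(\Lambda)\cong\Sv(\Lambda)$.
\end{proof}

\begin{cor}\label{cor:finite}
\leavevmode
\begin{enumerate}
\item In $F([1])$ there is a morphism $v_0\to v_1$, and no morphism $v_1\to v_0$.
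\item The functor $\epsilon_{[1]}$ sends atomic objects to nonempty spaces.
\item In $\sigma(\Lambda)$ we have $s_{p_1}\cap s_{p_2}=\emptyset$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $\widetilde{[1]}=\{a_0<a_1\}$. By the lemma, $s_0=\{a_0\}=\supp(a_0)$ and $s_1=\{a_0,a_1\}=\supp(a_1)$. The presheaf $a_0$ is the $(-1)$-truncation of $v_0$, and a point of $v_1(a_0)$ gives a map $a_0\to v_1$. So there is a morphism $v_0\to v_1$. There is none in the other direction, because $s_1\not\subset s_0$. By \eqref{eq:supp}, $\epsilon_{[1]}(a_k)$ has the same support as $\epsilon_{[1]}(v_k)\simeq *$, which proves (2). Finally, (3) holds because lattice isomorphisms preserve meets.
\end{proof}

\subsection{Producing representables}

For general $C$, there might be atomic objects which $\epsilon_C$ sends to the empty space. We discard them for now, and will see at the end that there were none.

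Let $C^+\subset\widetilde C$ be the full subcategory of those $a$ with $\epsilon_C(a)\neq\emptyset$, and let $C^-$ be its complement. Then $C^-$ is a sieve. Consequently $C^+$ is closed under retracts in $\widetilde C$, and is idempotent complete. Put $\Fb(C)=\Psh(C^+)$, and let $\lambda_C:F(C)\to\Fb(C)$ be the restriction functor.

\begin{lm}
There is a unique way of making $\Fb$ a functor $ho(\Cat)\to ho(\PrL)$ so that $\lambda:F\to\Fb$ is natural.
\end{lm}
\begin{proof}
The right adjoint of $\lambda_C$ is a right Kan extension, and is fully faithful. As $C^-$ is a sieve, it extends a presheaf by contractible spaces on $C^-$. So $\lambda_C$ is the accessible localization at the maps $\emptyset\to a$ for $a\in C^-$. By \cite[Proposition 5.5.4.20]{HTT}, a colimit-preserving functor out of $F(C)$ which sends $C^-$ to initial objects factors uniquely through $\lambda_C$ in $ho(\PrL)$.

Let $f:C\to D$ and $a\in C^-$. Then $\epsilon_DF(f)(a)\simeq\epsilon_C(a)$ is empty, so $F(f)(a)$ is supported in $D^-$ by \eqref{eq:supp}, and $\lambda_DF(f)(a)$ is initial. Hence there is a unique $\Fb(f)$ with $\Fb(f)\lambda_C\simeq\lambda_DF(f)$. Functoriality follows from uniqueness.
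\end{proof}

The functors $\lambda_{[0]}$ and $\lambda_{[1]}$ are equivalences, the latter by Corollary \ref{cor:finite}(2), and we treat them as identifications. Put $\vb_x=\lambda_C(v_x)$. The atomic objects of $\Fb(C)$ are exactly the objects of $C^+$, and the functor $\overline\epsilon_C=\Fb(C\to[0])$ sends them to nonempty spaces.

\begin{prop}\label{prop:atomic}
For every $C$ and every $x\in C$, the object $\vb_x\in\Fb(C)$ is atomic.
\end{prop}
\begin{proof}
Choose a set $I$ with $\#I>\#|C^\natural|$, and let $M$ be the cylinder of the constant functor $I\to C$ at $x$. We first show that $\vb_k\in\Fb(M)$ is atomic for at least one $k\in I$.

The subcategories $s_k\cap M^+$, for $k\in I$, are pairwise disjoint. Indeed, let $k\neq l$ and $a\in s_k\cap s_l$. Let $g:M\to\Lambda$ send $k$ to $p_1$, the rest of $I$ to $p_2$, and $C$ to the greatest element. By \eqref{eq:supp}, the support of $F(g)(a)$ lies in $s_{p_1}\cap s_{p_2}$, which is empty by Corollary \ref{cor:finite}(3). So $\epsilon_M(a)\simeq\epsilon_\Lambda F(g)(a)$ is empty, i.e.\ $a\notin M^+$.

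By \eqref{eq:cyl}, $\widetilde M$ is abstractly equivalent to $\Cyl(I\to C^\natural)$. It therefore contains a sieve $I'$ which is equivalent to a set, and whose complement has fewer than $\#I$ objects up to equivalence. By disjointness, there is $k\in I$ such that $U=s_k\cap M^+$ is contained in $I'$. Now $U$ is the support of $\vb_k$, and each $a\in U$ represents a presheaf which is contractible at $a$ and empty elsewhere. Hence
\[\vb_k\simeq\coprod_{a\in|U|}\vb_k(a)\times a,\qquad\text{so that}\qquad *\simeq\overline\epsilon_M(\vb_k)\simeq\coprod_{a\in|U|}\vb_k(a)\times\overline\epsilon_M(a).\]
All the spaces $\vb_k(a)$ and $\overline\epsilon_M(a)$ appearing here are nonempty. So $|U|$ has a single element $a$, and $\vb_k(a)$ is contractible. Thus $\vb_k\simeq a$ is atomic.

Let $i:C\to M$ be the inclusion and $r:M\to C$ the retraction. Let $w:[1]\to M$ be the canonical arrow $k\to i(x)$, so that $rw$ is constant at $x$. Applying $\Fb(w)$ to a morphism $v_0\to v_1$, which exists by Corollary \ref{cor:finite}(1), gives
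\[u:\vb_k\to\vb_{i(x)}\simeq\Fb(i)(\vb_x).\]
The functor $\Fb(r)\Fb(w)$ factors through $\epsilon_{[1]}$, which sends $v_0\to v_1$ to a map between contractible spaces. So $\Fb(r)(u)$ is an equivalence, and $\vb_x$ is atomic by Lemma \ref{lm:atomic}.
\end{proof}

\subsection{Assembling the proof}

We treat homotopy categories first.

\begin{thm}\label{thm:ho}
Let $F:ho(\Cat)\to ho(\PrL)$ be presheaf-like. There is exactly one normalized natural transformation $\iota\to F$, and each of its components is a free cocompletion. In particular, $F$ is isomorphic to $ho(\mathcal P)$.
\end{thm}
\begin{proof}
Let $P$ be a poset. Then $P^+\subset\widetilde P$ is equivalent to a poset, and contains each $\vb_p$ by Proposition \ref{prop:atomic}. If $p\le p'$, then applying $\Fb$ to the corresponding functor $[1]\to P$ and using Corollary \ref{cor:finite}(1) gives $\vb_p\le\vb_{p'}$. So $p\mapsto\vb_p$ defines a functor $\eta_P:P\to P^+\subset\Fb(P)$. For a map of posets $f:P\to Q$, the functors $\Fb(f)\eta_P$ and $\eta_Qf$ agree on objects and land in $Q^+$, so they are equivalent. By Lemma \ref{lm:extend}, we obtain a natural transformation $\eta:\iota\to\Fb$ on all of $ho(\Cat)$.

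Naturality along $x:[0]\to C$ gives $\eta_C(x)\simeq\vb_x$, so $\eta_C$ lands in $C^+$. It is also order-reflecting. Indeed, suppose that $\vb_x\le\vb_y$, and let $\chi:C\to[1]$ be the functor with $\chi^{-1}(0)=\{z\mid z\le y\}$. Applying $\Fb(\chi)$ gives $v_{\chi(x)}\le v_0$. By Corollary \ref{cor:finite}(1) we get $\chi(x)=0$, that is, $x\le y$.

Let $\theta_C:\Psh(C)\to\Fb(C)$ be the colimit-preserving extension of $\eta_C$. By the universal property of presheaves, we now have two natural transformations
\[ho(\mathcal P)\xrightarrow{\ \theta\ }\Fb\xleftarrow{\ \lambda\ }F.\]
Let $M$ be rigid, and choose an equivalence $\widetilde M\simeq M^\natural$. The composite
\[M\xrightarrow{\eta_M}M^+\subset\widetilde M\simeq M^\natural\]
is order-reflecting, hence equivalent to the inclusion. Since $M^+$ is closed under retracts, it follows that $M^+=\widetilde M$ and that $\eta_M:M\to M^+$ is an idempotent completion. So $\lambda_M$ and $\theta_M$ are equivalences. By Theorem \ref{thm:retract}, any $C$ is a retract of such an $M$. Then $\lambda_C$ and $\theta_C$ are retracts of isomorphisms of $ho(\PrL)$, and so they are isomorphisms. Thus $\lambda^{-1}\eta:\iota\to F$ is a normalized transformation whose components are free cocompletions.

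Any normalized transformation sends $x\in C$ to $v_x$. Its component at a poset $P$ therefore lands in $\widetilde P$, and is determined by this formula. Uniqueness now follows from Lemma \ref{lm:extend}.
\end{proof}

To pass to the coherent statement, we use the method of \cite[Theorems 2.2 and 2.4]{Ramzi}; compare also \cite[Theorem 1.5]{Lenz}.

\begin{thm}\label{thm:main}
Let $F:\Cat\to\PrL$ be a functor such that, for every $C$, there exists an equivalence $F(C)\simeq\Psh(C)$. Then the space of normalized natural transformations $\iota\to F$ is contractible, and every component $C\to F(C)$ of such a transformation is a free cocompletion.
\end{thm}
\begin{proof}
Let $\eta$ be the transformation given by Theorem \ref{thm:ho} for $ho(F)$. Let $F_0(C)\subset F(C)$ be the essential image of $\eta_C$, that is, the full subcategory spanned by the objects $v_x$. These subcategories are preserved by every $F(f)$. By \cite[Appendix A]{Ramzi}, they form a subfunctor $F_0$ of $F$, and $\map(\iota,F_0)$ is the union of those components of $\map(\iota,F)$ whose transformations land in $F_0$ pointwise. These are exactly the normalized transformations.

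View $F_0$ as an endofunctor of $\Cat$, so that $\eta$ is an isomorphism $\id\cong ho(F_0)$. By the complete Segal space model, $\Delta$ is dense in $\Cat$, i.e.\ the identity of $\Cat$ is the left Kan extension of its restriction to $\Delta$. Hence
\[\map(\id,F_0)\simeq\map(\id|_\Delta,F_0|_\Delta).\]
Both functors on the right land in the ordinary category $\Pos$, where $\eta$ identifies them. The only natural endomorphism of $\id|_\Delta$ is the identity, by naturality along the maps $[0]\to[n]$. So this space is contractible. On homotopy categories, its points induce $\eta$, by the uniqueness in Theorem \ref{thm:ho}. Their components are therefore free cocompletions.
\end{proof}

\begin{rmk}\label{rmk:recover}
Take for $F$ the functor obtained from restriction by passing to left adjoints. The usual Yoneda embeddings form a normalized transformation on homotopy categories \cite[Proposition 5.2.6.3]{HTT}. By Theorem \ref{thm:ho}, they are the components of the transformation of Theorem \ref{thm:main}. This special case gives \cite[Theorem 8.1]{HHLN} and \cite[Theorem 2.4]{Ramzi}, together with the uniqueness statements \cite[Corollary 2.6]{Ramzi} and \cite[Theorem 1.5]{Lenz}.
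\end{rmk}

\subsection{On uniqueness and sharpness}

The main theorem determines the functor $F$ itself, as well as its variants.

\begin{cor}\label{cor:unique}
For every presheaf-like $F:\Cat\to\PrL$, the space of equivalences $\mathcal P\simeq F$ is contractible.

Moreover, let $G$ be a functor with $G(C)\simeq\Psh(C)$ for all $C$. If $G$ is a functor $\Cat\op\to\PrL$ or $\Cat\op\to\PrR$, it is equivalent to the one given by restriction. If it is a functor $\Cat\to\PrR$, it is equivalent to the one given by right Kan extension.
\end{cor}
\begin{proof}
The universal property of $\mathcal P$ gives $\map(\mathcal P,F)\simeq\map(\iota,F)$, where the left side is formed in $\Fun(\Cat,\PrL)$. Equivalences give normalized transformations, and the converse holds by Theorem \ref{thm:main}. This proves the first claim.

For the second, it suffices to show that each of the three cases contains only one functor up to equivalence. The equivalence $\PrR\simeq(\PrL)\op$ \cite[Corollary 5.5.3.4]{HTT} is the identity on objects, so it suffices to consider $G:\Cat\op\to\PrL$. Write $E^\vee=\Fun^L(E,\Ss)$. Then $\Psh(C\op)^\vee\simeq\Psh(C)$, and the natural map $E\to E^{\vee\vee}$ is an equivalence for presheaf $\infty$-categories. So $C\mapsto G(C\op)^\vee$ is presheaf-like, hence equivalent to $\mathcal P$, and it determines $G$.
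\end{proof}

We also obtain a generalization of the $(\infty,2)$-naturality theorems of \cite{BM2} and \cite{Lenz}. As in those papers, the link is the $(\infty,2)$-categorical Yoneda lemma.

\begin{cor}\label{cor:two}
Let $\mathbb F$ be an $(\infty,2)$-functor from small to large $\infty$-categories, whose underlying functor factors through $\PrL$ and is presheaf-like. There is a unique normalized $(\infty,2)$-natural transformation from the inclusion to $\mathbb F$, and its components are free cocompletions.
\end{cor}
\begin{proof}
By \cite[Proposition 11]{BM2}, evaluation at $[0]$ identifies the $\infty$-category of $(\infty,2)$-natural transformations from the inclusion to $\mathbb F$ with $\mathbb F([0])$. So the normalized ones form a contractible space. Apply Theorem \ref{thm:main} to the underlying natural transformation.
\end{proof}

\begin{warn}\label{warn:right}
One cannot replace $\PrL$ with $\CAT$ in Theorem \ref{thm:main}. Right Kan extension along $\{0\}\to\{0\}\amalg\{1\}$ sends the terminal presheaf, which is atomic, to the terminal presheaf, which is not. So this functoriality admits no natural Yoneda embedding. We do not know whether left and right Kan extension give the only functors $\Cat\to\CAT$ with values $\Psh(C)$.
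\end{warn}

\begin{warn}\label{warn:set}
It is not enough to have $F(C)\simeq\Psh(C)$ for all $C$ in a given small set. Fix an infinite cardinal $\kappa$, and let $J(C)$ be the set of subsets of $|C|$ of cardinality $\kappa$. A functor $f:C\to D$ induces a pointed map $J(C)_+\to J(D)_+$, which sends $A$ to $f(A)$ if $\#f(A)=\kappa$ and to the base point otherwise. The cofiber of $\mathcal P([0])\to\mathcal P(J(C)_+)$ in $\PrL$ is $\Psh(J(C))$. Taking the product with $\mathcal P(C)$, we get a functor $F:\Cat\to\PrL$ with $F(C)\simeq\Psh(C\amalg J(C))$. It agrees with $\mathcal P$ whenever $\#|C|<\kappa$. But if $C$ is the ordinal $\kappa$, the atomic objects of $F(C)$ form a disconnected $\infty$-category, so $F\not\simeq\mathcal P$.
\end{warn}

\subsection{On the rigidity of $\Cat$}

In \cite[Theorem 2.2]{Ramzi}, the equivalences $f(C)\simeq C$ are required to be natural on the homotopy category. It turns out that they can always be rechosen to be so.

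\begin{cor}\label{cor:rigid}
Let $f$ be an endofunctor of $\Cat$, or of $ho(\Cat)$, such that $f(C)\simeq C$ for every $C$. Then $f$ is equivalent to the identity, in a unique way.
\end{cor}
\begin{proof}
The functor $\mathcal P\circ f$ is presheaf-like, so it receives a unique normalized transformation from $\iota$, and the components are fully faithful. The objects $v_x\in\Psh(f(C))$ are representable, because $f([0])\simeq[0]$. Hence normalized transformations are the same as transformations $\id\to f$, and we get a unique $\alpha:\id\to f$, which is pointwise fully faithful. If $M$ is rigid, the composite of $\alpha_M$ with $f(M)\simeq M\subset M^\natural$ is equivalent to the inclusion, so $\alpha_M$ is an equivalence. By Theorem \ref{thm:retract}, every $\alpha_C$ is a retract of such an $\alpha_M$.
\end{proof}

To\"en \cite[Th\'eor\`eme 6.3]{Toen} showed that the autoequivalences of $\Cat$ are $\id$ and $(-)\op$. An autoequivalence of $ho(\Cat)$ does not come with a lift to $\Cat$, but the answer is the same. The reduction to posets below is modelled on Lurie's proof of To\"en's theorem \cite[Section 4.4]{Goo}.

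\begin{cor}\label{cor:aut}
Every autoequivalence of the ordinary category $ho(\Cat)$ is isomorphic to exactly one of $\id$ and $(-)\op$.
\end{cor}
\begin{proof}
The two are not isomorphic, since $\Lambda\not\simeq\Lambda\op$. Let $f$ be an autoequivalence. It preserves the terminal object $[0]$, which gives bijections $|C|\cong|f(C)|$, natural in $C$.

An $\infty$-category $C$ is equivalent to a poset if and only if all morphisms $X\to C$ in $ho(\Cat)$ are determined by the induced maps $|X|\to|C|$. To see that this condition is sufficient, suppose that $K=\map_C(x,y)$ is nonempty. Let $X$ have two objects $0,1$ with contractible endomorphism spaces, with $\map(0,1)=K$ and $\map(1,0)=\emptyset$. The identity of $K$ and a constant map $K\to K$ define two functors $X\to C$ which agree on objects. If they are equivalent, the constant map is an equivalence, so $K$ is contractible.

Thus $f$ restricts to an autoequivalence of $\Pos$ compatible with underlying sets. As $f([1])$ has no nontrivial automorphism, it is $\{0,1\}$ with one of its two linear orders. After composing $f$ with $(-)\op$ if needed, it is the usual one. The order of a poset is detected by maps out of $[1]$, so the bijections $|P|\cong|f(P)|$ give $f|_{\Pos}\cong\id$.

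Now write $C$ as the localization of a poset $Q$ at a set $W$ of arrows $[1]\to Q$. In $ho(\Cat)$, the object $C$ corepresents those morphisms $g$ out of $Q$ for which $gw$ factors through $[0]$ for all $w\in W$. Since $f$ is an equivalence and $f|_{\Pos}\cong\id$, the object $f(C)$ has the same universal property. So $f(C)\simeq C$, and Corollary \ref{cor:rigid} applies.
\end{proof}

\appendix
\section{On rigid $\infty$-categories}\label{app}

Here we prove Theorem \ref{thm:retract}, using nothing from Section 2 apart from Theorem \ref{thm:poset} and the definition of rigidity. We enlarge $C$ twice. The first enlargement gives the following.

\begin{prop}\label{prop:pointed}
Every small $\infty$-category $C$ is a retract of a small $\infty$-category $D$ with the following property: for every functor $\phi:D\to D^\natural$, every natural transformation from the inclusion to $\phi$ is an equivalence.
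\end{prop}
\begin{proof}
We use a split linear extension of $H=ho(C)$, in the sense of Baues and Wirsching \cite{BW}. For a morphism $a$ of $H$, let $A(a)$ be the free abelian group on symbols $[b'|b]$, one for each factorization $a=b'b$ in $H$. Morphisms act on these groups from both sides, by $c[b'|b]=[cb'|b]$ and $[b'|b]c=[b'|bc]$. Let $H'$ be the category with the same objects as $H$, whose morphisms are the pairs $(a,\alpha)$ with $\alpha\in A(a)$, composed by
\[(a,\alpha)(a',\alpha')=(aa',\alpha a'+a\alpha').\]
Every morphism $(1_x,\alpha)$ is invertible, with inverse $(1_x,-\alpha)$. In particular, $g_x=(1_x,[1_x|1_x])$ is an automorphism of $x$.

The projection $H'\to H$ is an isofibration, with a section $a\mapsto(a,0)$. Put $D=C\times_HH'$, so that $C$ is a retract of $D$. The objects of $D$ are those of $C$, and its mapping spaces are $\map_C(x,y)\times_{H(x,y)}H'(x,y)$. Hence $ho(D)=H'$.

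By naturality with respect to the $g_x$, it suffices to prove the following statement in $ho(D^\natural)$: if $x\in D$, and $u:x\to z$ satisfies $ug_x=hu$ for some automorphism $h$ of $z$, then $u$ is invertible. Choose $y\in D$, $j:z\to y$ and $k:y\to z$ with $kj=1$, and write
\[ju=(a,\alpha),\qquad jhk=(c,\gamma),\qquad jk=(p,\xi).\]
The equation $(ju)g_x=(jhk)(ju)$ says that
\[ca=a\qquad\text{and}\qquad\alpha+[a|1_x]=\gamma a+c\alpha.\]
The only symbol in $A(a)$ with second entry $1_x$ is $[a|1_x]$, and the left action of $c$ preserves second entries. So $[a|1_x]$ has the same coefficient in $\alpha$ and in $c\alpha$, and it must occur in $\gamma a$. Hence $\gamma$ involves a symbol $[a|b]$ with $ba=1_x$, and $ab=c$ because $\gamma\in A(c)$. Put $u'=(b,0)j:z\to x$. Then $u'u=(1_x,b\alpha)$ is invertible, so $u$ has a left inverse.

To find a right inverse, put $t=h^{-1}uu'$. The first component of $juu'k=(a,\alpha)(b,0)jk$ is $cp$. This is also the first component of $(jhk)(jk)=jhk$. Composing both morphisms on the left with $jh^{-1}k$ shows that $jtk$ and $jk$ have the same first component, say $jtk=(p,\xi+\delta)$. Since $jk$ is idempotent, $p^2=p$ and $\xi p+p\xi=\xi$. The relations $(jk)(jtk)=jtk=(jtk)(jk)$ then give $p\delta=\delta=\delta p$. Therefore
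\[(jtk)(p,\xi-\delta)=(p,\xi p+\delta p+p\xi-p\delta)=jk.\]
So $k(p,\xi-\delta)j$ is a right inverse of $t$. It follows that $uu'=ht$ has a right inverse, and so does $u$.
\end{proof}

The second enlargement attaches a poset whose elements cannot be moved. It is built from the following result.

\begin{thm}[Vop\v{e}nka--Pultr--Hedrl\'in \cite{VPH}]\label{thm:VPH}
Every set $V$ carries a binary relation $E$ such that the identity is the only map $e:V\to V$ for which $aEb$ implies $e(a)Ee(b)$.
\end{thm}

We encode such a relation in a family of posets, by the standard device of replacing pairs of points with small rigid pieces (see \cite{PT} for many constructions of this kind). Fix an infinite set $V$ and a relation $E$ as in Theorem \ref{thm:VPH}, and put $W=V\times\{0,1\}$. For $q\in V$, define the \emph{$q$-colour} of a two-element subset of $W$ as follows. The subset $\{(a,i),(b,i)\}$ has colour $i$. The colour of $\{(a,0),(b,1)\}$ is the triple of truth values of the statements $a=b$, $aEb$ and $a=q$.

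\begin{lm}\label{lm:colour}
Let $e:W\to W$ be an injection such that the $q'$-colour of $\{e(w),e(w')\}$ always equals the $q$-colour of $\{w,w'\}$. Then $e=\id$ and $q=q'$.
\end{lm}
\begin{proof}
The colours $0$ and $1$ force $e(a,i)=(e_i(a),i)$ for two maps $e_0,e_1:V\to V$. The first truth value gives $e_0=e_1$, the second gives $e_0=\id$, and the third gives $q=q'$.
\end{proof}

Number the ten possible colours from $1$ to $10$. Let $K_n$ be the disjoint union of a chain with $n$ elements and a chain with $21-n$ elements. For $1\le m,n\le10$, an order embedding $K_m\to K_n$ is bijective, so it exists only if $m=n$, and is then the identity.

For $q\in V$, define a poset $R_q$ as follows. It has a copy of $W$ as its set of minimal elements, which we call \emph{vertices}. For each two-element subset $\{w,w'\}$ of $W$, with $q$-colour $n$, it contains a copy $K_q(w,w')$ of $K_n$, which we call a \emph{block}. All elements of this block lie above $w$ and $w'$. There are no other elements or relations.

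\begin{proof}[Proof of Theorem \ref{thm:retract}]
Given $C$, let $D$ be as in Proposition \ref{prop:pointed}. Choose a localization $Q_0\to D$ with $Q_0$ a poset. Put $Q=Q_0\times\mathbb N$, where $\mathbb N$ has its usual order, and let $L:Q\to D$ be the composite with the projection. For every $q\in Q$, there is then some $q'>q$ with $L(q')=L(q)$.

Choose an infinite set $V\supset Q$ with $\#V>\#Q+\#|D^\natural|$, and form the posets $R_q$ as above. Let $\coprod_{q\in Q}R_q\to Q$ send $R_q$ to $q$, and let $P$ be its cylinder, which is a poset. Let $L':P\to D$ be the composite of the retraction $P\to Q$ with $L$. Precomposition with $L'$ is fully faithful, because $P\to Q$ and $Q\to Q_0$ have fully faithful adjoints and are therefore localizations. Put $M=\Cyl(L')$. Then $D$ is a retract of $M$, and hence so is $C$. We show that $M$ is rigid.

By \eqref{eq:cyl}, $M^\natural$ consists of the disjoint sieves $R_q$, together with the full subcategory $T$ spanned by $Q$ and $D^\natural$. The construction gives the following.
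\begin{enumerate}
\item[(a)] An object of $M^\natural$ is a vertex if and only if it lies below $\#V$ pairwise incomparable objects. Indeed, a vertex lies below $\#V$ blocks, whereas the objects above a non-vertex all belong to the union of $T$ and at most one block.
\item[(b)] For $x\in R_q$ and $t\in T$, we have $x\le t$ if and only if $q\le t$.
\item[(c)] An element of a block lies above exactly two vertices.
\end{enumerate}
Let $e:M\to M^\natural$ be order-reflecting, so that $x\le y$ if and only if $e(x)\le e(y)$.

\emph{Step 1: $e$ fixes each $R_q$ pointwise.} By (a), $e$ maps vertices injectively to vertices. Since $V$ is infinite and $\#V>\#Q$, some three vertices of $R_q$ are sent into the same $R_{q'}$. Let $w$ be any vertex of $R_q$ with $e(w)\in R_{q'}$, let $w'$ be another vertex of $R_q$, and let $x\in K_q(w,w')$. As $e(x)\geq e(w)$, the object $e(x)$ is in $R_{q'}$ or in $T$. If it were in $T$, it would lie above all of $R_{q'}$ by (b), so $x$ would lie above three vertices, contradicting (c). Hence $e(x)\in R_{q'}$, and also $e(w')\in R_{q'}$, since $R_{q'}$ is a sieve.

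So all vertices of $R_q$ are sent into $R_{q'}$, and the previous argument applies to every pair $w\neq w'$. It shows that $e$ restricts to order embeddings $K_q(w,w')\to K_{q'}(e(w),e(w'))$. Thus $e$ preserves colours. By Lemma \ref{lm:colour}, $q=q'$ and $e$ fixes the vertices. It then maps each block to itself, necessarily by the identity.

\emph{Step 2: $e$ fixes $Q$ pointwise.} Let $q\in Q$. By Step 1, $e(q)$ lies above all of $R_q$, so it belongs to $T$. For $q'\in Q$ and any $x\in R_{q'}$, Step 1 and (b) give
\[q'\le e(q)\iff e(x)\le e(q)\iff x\le q\iff q'\le q.\]
Suppose that $e(q)\in D^\natural$, and choose $q'>q$ with $L(q')=L(q)$. Then $q\le e(q)$ implies $q'\le e(q)$, and so $q'\le q$, which is false. Hence $e(q)$ is an element of $Q$ with the same elements below it as $q$, that is, $e(q)=q$.

\emph{Step 3: $e$ is equivalent to the inclusion.} Let $j_P$ and $j_D$ be the inclusions of $P$ and $D$ into $M^\natural$. Since $P$ is a poset, Steps 1 and 2 give $e|_P\simeq j_P$. For $d\in D$ and $p\in P$, we cannot have $e(d)\simeq p\simeq e(p)$, because $d\not\le p$. So $e$ restricts to a functor $\phi:D\to D^\natural$.

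By the pushout defining $M$, the functor $e$ is given by $j_P$, $\phi$ and a transformation $\tau:j_P\to\phi L'$. Likewise, the inclusion $M\to M^\natural$ is given by $j_P$, $j_D$ and the transformation $\tau_0:j_P\to j_DL'$ coming from the unit of the reflection $M^\natural\to D^\natural$. As $\phi L'$ takes values in $D^\natural$, we have $\tau\simeq\tau'\circ\tau_0$ for some $\tau':j_DL'\to\phi L'$. Precomposition with $L'$ is fully faithful, so $\tau'\simeq uL'$ for some $u:j_D\to\phi$. By Proposition \ref{prop:pointed}, $u$ is an equivalence. Together with the identity of $j_P$ and the homotopy $\tau\simeq uL'\circ\tau_0$, it defines an equivalence from the inclusion to $e$.
\end{proof}

\end{document}
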